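# Cusp areas of punctured-torus bundles from trace identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the theorem of Futer, Kalfagianni and Purcell that bounds the cusp area and slope lengths of a hyperbolic once-punctured torus bundle in terms of the length $s$ of its monodromy. The proof uses $2\times2$ matrices in place of triangulations, Ford domains and volume estimates. It improves all three constants and establishes their conjectured upper bound $8s$ for the cusp area.

## 1. Introduction

Let $M$ be a hyperbolic once-punctured torus bundle, with maximal cusp $C$. Its monodromy is conjugate in $SL_2(\mathbb Z)$ to $\pm\Omega$, where

$$
\Omega=R^{p_1}L^{q_1}\cdots R^{p_s}L^{q_s},\qquad
R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad p_i,q_i\ge1 .
$$

Let $\gamma$ be any simple closed curve on $\partial C$ transverse to the fibres.

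### Previous results

The main theorem of Futer, Kalfagianni and Purcell [FKP, Theorem 4.1] states that

$$
\frac{16\sqrt3}{147}\,s\le \operatorname{area}(\partial C)<2\sqrt3\,\frac{v_8}{v_3}\,s,
\qquad
\ell(\gamma)\ge\frac{4\sqrt6}{147}\,s .
$$

Here $v_3$ and $v_8$ are the volumes of the regular ideal tetrahedron and octahedron. In the remark following that theorem they conjecture a monotonicity property that would give $2\sqrt3\,s\le\operatorname{area}(\partial C)<8s$. The constant $8$ is the limiting value supplied by the Borromean rings.

Their lower bounds start from the theorem of Akiyoshi, Lackenby and Guéritaud that the monodromy triangulation is dual to the Ford domain. They then need an estimate on dihedral angles, the minimization of three functions of two variables, a procedure for selecting edges, two case analyses, and the optimal density of circle packings. Their upper bound combines Agol's volume estimate with Böröczky's horoball packing theorem.

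Futer and Schleimer [FS] treat all punctured fibres, using pleated surfaces and sweepouts. For the punctured torus they obtain $\bar d/450<\operatorname{area}(\partial C)\le 9\bar d$ and $\ell(\gamma)>\bar d/536$, where $\bar d\le 2s$ is the stable translation distance of the monodromy in the Farey graph. This does not recover the constants of [FKP], and I know of no other proof that does.

### What is new

**Theorem.** *With the notation above,*

$$
\frac{\pi}{16}\,s\le\operatorname{area}(\partial C)<8s,
\qquad
\ell(\gamma)\ge\frac{2^{3/4}\pi}{64}\,s .
$$

This implies [FKP, Theorem 4.1] in full:

| coefficient of $s$ | [FKP] | here |
|---|---|---|
| area, lower bound | $0.1885\ldots$ | $0.1963\ldots$ |
| area, upper bound | $12.505\ldots$ | $8$ |
| length, lower bound | $0.0666\ldots$ | $0.0825\ldots$ |

The proof uses none of the ingredients listed above. The word $\Omega$ determines a sequence of bases of the fibre group, periodic up to conjugation. A maximum principle shows that each basis contains an element whose trace has modulus at most $2$. Such an element gives a large horoball, and hence the lower bounds. The upper bound comes from the inequality $|\operatorname{Im}t|\le|t(1-t)|$.

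The deductions that [FKP] make from their Theorem 4.1, for four-punctured sphere bundles and closed 3-braids, are unchanged. I do not treat their parallel theorem on two-bridge links, or the conjectured lower bound $2\sqrt3\,s$.

### Credit and prerequisites

The normalization in §2 and the ratios $z/xy$ in §4 go back to Jørgensen [J]; see also [ASWY]. Bowditch [B1] used these ratios to compute cusp shapes. Lemma 3 is a periodic version of his growth argument for Markoff triples [B2]. Packing the cusp torus with discs centred at large horoballs is the strategy of [FKP]. Lemma 6 is an analogue of Adams's waist size bound [A], proved here by a short calculation.

Besides the standard description of a cusp, we use only the following textbook facts (see [MR] for the first and [LS] for the others). We write $[g,h]=ghg^{-1}h^{-1}$.

* **Trace identities.** If $g,h,gh\in SL_2(\mathbb C)$ have traces $x,y,z$, then $z+\operatorname{tr}(gh^{-1})=xy$ and $\operatorname{tr}[g,h]=x^2+y^2+z^2-xyz-2$. If $\operatorname{tr}[g,h]=2$, then $g$ and $h$ have a common fixed point in $\mathbb C\cup\{\infty\}$.
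* **Nielsen.** An automorphism of the free group of rank two that acts trivially on homology is inner. Two noncommuting elements of a free group freely generate a free subgroup.
* **Kurosh.** A subgroup of a free product that meets every conjugate of every factor trivially is free.

## 2. Coordinates

Write $M=\mathbb H^3/\Gamma$ with $\Gamma\subset PSL_2(\mathbb C)$, and let $F\triangleleft\Gamma$ be the fibre group. Denote the class of $f\in F$ in $H_1(F)=\mathbb Z^2$ by $[f]$. Choose a free basis $A,B$ of $F$ such that $[A,B]$ is the loop around the puncture and the monodromy has matrix $\pm\Omega$ in the basis $[A],[B]$.

Normalize so that $[A,B]$ is translation by $2$. The stabilizer of $\infty$ in $\Gamma$ is generated by $[A,B]$ and a translation $T$ by some $\tau\notin\mathbb R$. Here $\Gamma=F\rtimes\langle T\rangle$, and conjugation by $T$ acts on $H_1(F)$ as $\pm\Omega$. In particular, *an element of $F$ that fixes $\infty$ is a power of $[A,B]$, and so is null-homologous.*

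Let $c(g)$ denote the lower left entry of a matrix $g$, and put

$$
w=|\operatorname{Im}\tau|,\qquad \mu=\min\{|c(g)|: g\in\Gamma,\ c(g)\ne0\}.
$$

If $c(g)\neq0$, then $g$ takes the horoball above height $r$ to a horoball of diameter $1/(r|c(g)|^2)$. So $\partial C$ lifts to the plane at height $1/\mu$, and the minimum defining $\mu$ is attained at a self-tangency of $C$. The curve $\gamma$ corresponds to a translation by $2j+k\tau$ with $k\ne0$. Therefore

$$
\operatorname{area}(\partial C)=2\mu^2w,\qquad \ell(\gamma)\ge\mu w. \tag{1}
$$

Lift $F$ to $SL_2(\mathbb C)$ by choosing matrices for $A$ and $B$. Let $K=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ be translation by $1$. Since $A$ and $B$ have no common fixed point, $\operatorname{tr}[A,B]\ne2$. Thus $[A,B]=-K^2$ as matrices.

**Lemma 1.** *If $g,h\in SL_2(\mathbb C)$ satisfy $[g,h]=-K^2$, then*

$$
c(g)=\operatorname{tr}g,\qquad c(h)=-\operatorname{tr}h,\qquad c(gh)=\operatorname{tr}(gh).
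$$

*Proof.* Take traces in $hg^{-1}h^{-1}=-g^{-1}K^2$ and $ghg^{-1}=-K^2h$. This gives $\operatorname{tr}g=-\operatorname{tr}g+2c(g)$ and $\operatorname{tr}h=-\operatorname{tr}h-2c(h)$. The third identity follows from the first, because $[gh,h]=[g,h]$. ∎

So $K^{-1}A$ and $KB$ have trace zero, and in $PSL_2(\mathbb C)$ we have

$$
(K^{-1}A)^2=(KB)^2=1,\qquad [A,B]=K^2. \tag{2}
$$

These relations give $KAK^{-1}=K^2A^{-1}$ and $KBK^{-1}=B^{-1}K^{-2}$. Hence *$K$ normalizes $F$ and acts on $H_1(F)$ as $-1$.*

Let $G=\langle F,K\rangle=F\sqcup FK$. The stabilizer of $\infty$ in $G$ is $\langle K\rangle$. Right multiplication by a translation does not change $c$, so $|c|$ takes the same values on $\Gamma$, $F$ and $G$. Thus

$$
\text{for every } g\in G,\quad c(g)=0\ \text{ or }\ |c(g)|\ge\mu, \tag{3}
$$

and $|c(g)|=\mu$ for some $g\in F$. Finally, for any $g,h\in SL_2(\mathbb C)$ not fixing $\infty$, direct computation gives

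$$
g(\infty)-h(\infty)=\frac{c(g^{-1}h)}{c(g)\,c(h)}. \tag{4}
$$

## 3. A periodic sequence of bases

Write $\Omega=\omega_0\cdots\omega_{m-1}$ as a word in $R$ and $L$, and extend $\omega_n$ periodically to $n\in\mathbb Z$. Define bases $(A_n,B_n)$ of $F$, for all $n\in\mathbb Z$, by $(A_0,B_0)=(A,B)$ and

$$
(A_{n+1},B_{n+1})=
\begin{cases}
(A_n,\;B_nA_n)&\text{if }\omega_n=R,\\
(A_nB_n,\;B_n)&\text{if }\omega_n=L.
\end{cases}
$$

Both moves are invertible and preserve the commutator. On homology, the move at step $n$ multiplies the matrix with columns $[A_n],[B_n]$ on the right by $\omega_n$.

Put $x_n=\operatorname{tr}A_n$ and $y_n=\operatorname{tr}B_n$. A basis element is not null-homologous, so it does not fix $\infty$. By Lemma 1 and (3),

$$
|x_n|=|c(A_n)|\ge\mu,\qquad |y_n|=|c(B_n)|\ge\mu. \tag{5}
$$

**Lemma 2.** *There is a translation $S$, by some $\sigma\in\tau+\mathbb Z$, such that $A_{n+m}=SA_nS^{-1}$ and $B_{n+m}=SB_nS^{-1}$ in $PSL_2(\mathbb C)$ for all $n$.*

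*Proof.* Let $\theta$ be the automorphism of $F$ taking $(A_0,B_0)$ to $(A_m,B_m)$. Automorphisms commute with the two moves, so $\theta$ takes $(A_n,B_n)$ to $(A_{n+m},B_{n+m})$ for every $n$.

On homology $\theta$ acts as $\Omega$. So does conjugation by $T'$, for one of the choices $T'=T$ or $T'=TK$. By Nielsen's theorem, $\theta$ is conjugation by $S=fT'$ for some $f\in F$. Since $\theta$ fixes $[A,B]=K^2$, the element $f$ commutes with $K^2$. So $f$ fixes $\infty$ and is a power of $K^2$. ∎

The next lemma replaces the analysis of the Ford domain in [FKP].

**Lemma 3.** *For every $n$, $\min(|x_n|,|y_n|)\le2$. In particular, $\mu\le2$.*

*Proof.* Suppose not. By Lemma 2, $|x_n|$ and $|y_n|$ are periodic. So among the indices with $|x_n|,|y_n|>2$ we can choose $n$ maximizing $|x_n|+|y_n|$.

Passing from $n$ to $n\pm1$ keeps one of the two traces and replaces the other by $z_\pm=\operatorname{tr}(A_nB_n^{\pm1})$. Since $z_++z_-=x_ny_n$, one choice of sign gives

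$$
|z_\pm|\ge\tfrac12|x_ny_n|>\max(|x_n|,|y_n|).
$$

At that neighbouring index both traces again have modulus greater than $2$, and the sum of their moduli is larger. This contradicts the choice of $n$. The bound on $\mu$ follows from (5). ∎

## 4. Estimating $w$

**Lemma 4.** $\;w\ge \pi\mu^2s/64$.

*Proof.* Let $\cdots<n_0=0<n_1<\cdots$ be the indices at which the blocks $R^pL^q$ begin, so that $n_{i+s}=n_i+m$. By (5) and Lemmas 2 and 3, we can choose $g_i\in\{A_{n_i},B_{n_i}\}$ with

$$
|c(g_i)|\le2,\qquad g_{i+s}=Sg_iS^{-1}\qquad(i\in\mathbb Z).
$$

We claim that the points $K^kg_i(\infty)=g_i(\infty)+k$, for $(i,k)\in\mathbb Z^2$, are distinct. Otherwise $K^kg_i(\infty)=g_j(\infty)$ for some $k$ and some $i<j$. Then $g_j^{-1}K^kg_iK^{-k}\in F$ fixes $\infty$, so $[g_j]=\pm[g_i]$. But every matrix $R^pL^q$ has strictly positive entries, so both coordinates of $[g_j]$ in the basis $[A_{n_i}],[B_{n_i}]$ are positive. This contradiction proves the claim.

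By (3) and (4), any two of these points are at distance at least $\mu/4$. The open discs of radius $\mu/8$ about them are therefore disjoint. Since $g_{i+s}(\infty)=g_i(\infty)+\sigma$, the discs form $s$ orbits under the lattice $\mathbb Z+\sigma\mathbb Z$. A fundamental domain of this lattice has area $w$, so $w\ge s\pi(\mu/8)^2$. ∎

**Lemma 5.** $\;w<4s/\mu^2$.

*Proof.* We first show that for every $n$,

$$
\bigl|\operatorname{Im}A_n(\infty)-\operatorname{Im}B_n(\infty)\bigr|<2/\mu^2. \tag{6}
$$

Write $x=x_n$, $y=y_n$, $z=\operatorname{tr}(A_nB_n)$ and $t=z/(xy)$. By Lemma 1 and (4),

$$
A_n(\infty)-A_n^{-1}(\infty)=\frac{x}{c(A_n)}=1,\qquad A_n^{-1}(\infty)-B_n(\infty)=t.
$$

So the left side of (6) is $|\operatorname{Im}t|$. Since $\operatorname{tr}[A_n,B_n]=-2$, we have $x^2+y^2+z^2=xyz$, that is, $t(1-t)=x^{-2}+y^{-2}$. By (5),

$$
|\operatorname{Im}t|=\bigl|\operatorname{Im}\bigl(t(1-\bar t)\bigr)\bigr|\le|t(1-t)|=|x^{-2}+y^{-2}|\le2/\mu^2 .
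$$

Suppose equality holds throughout. Then $t(1-\bar t)$ is purely imaginary, which means $|t-\frac12|=\frac12$. As $|\operatorname{Im}t|=2/\mu^2\ge\frac12$, we get $t=(1\pm i)/2$ and $\mu=2$. Then $x^{-2}+y^{-2}=\frac12$ with $|x|,|y|\ge2$, so $x^2=4$ and $A_n$ is parabolic. But $M$ has only one cusp, so every parabolic in $F$ is conjugate in $\Gamma$ to a power of $[A,B]$, and is null-homologous in $F$. This contradiction proves (6).

Now consider a block $R^pL^q$ beginning at index $n$. We have $A_n=A_{n+p}$ and $B_{n+p}=B_{n+p+q}$. Applying (6) at the indices $n+p$ and $n+p+q$ gives

$$
\bigl|\operatorname{Im}A_{n+p+q}(\infty)-\operatorname{Im}A_n(\infty)\bigr|<4/\mu^2 .
$$

Sum over the $s$ blocks of $\Omega$, and use $A_m(\infty)-A_0(\infty)=\sigma$. ∎

## 5. Estimating $\mu$

**Lemma 6.** $\;\mu^4\ge2$.

*Proof.* Choose $g\in F$ with $|c(g)|=\mu$. Conjugating everything by a translation changes neither $K$ nor any lower left entry, so we may assume $g(\infty)=0$. For a suitable choice of sign,

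$$
U:=gK^{\pm1}g^{-1}=\begin{pmatrix}1&0\\ \rho&1\end{pmatrix},\qquad |\rho|=\mu^2,\quad \operatorname{Re}\rho\ge0 .
$$

Applying (3) to $U$ gives $\mu^2\ge\mu$, so $\mu\ge1$.

*Step 1: $K$ and $U$ freely generate a free group.* The relations (2) suffice to rewrite any word in $A,B,K$ as $f$ or $fK$, with $f$ a word in $A,B$. Since $F$ is free on $A,B$ and $K\notin F$, they form a presentation of $G$.

Change generators to $J_1=K^{-1}A$, $J_3=KB$ and $J_2=J_1K^{-1}J_3$. Given $J_1^2=J_3^2=1$, we have $[A,B]=KJ_2^2K$. So the presentation becomes

$$
G=\langle J_1,J_2,J_3\mid J_1^2=J_2^2=J_3^2=1\rangle,\qquad K^{-1}=J_1J_2J_3 .
$$

Map $J_1,J_2,J_3$ to the three nonzero elements of $(\mathbb Z/2)^2$. The kernel is free by Kurosh's theorem, and it contains $K$ and its conjugates. Since $K$ and $U$ do not commute, Step 1 follows.

*Step 2: if $W\in\langle K,U\rangle$ has upper left entry $a$, then $|a|\ge1$.* If $a=0$, then $WKW^{-1}$ is a parabolic fixing $0$, so it commutes with $U$. This is impossible in the free group on $K,U$. So $a\ne0$. Now $|c(g^{-1}W)|=\mu|a|$, and (3) gives $|a|\ge1$.

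*Step 3: three test words.* Apply $U,K^{-1},U^{-1},K,U,K^{-1}$ in turn to the column vector $(1,0)$. The results are

$$
(1,\rho),\quad(P_1,\rho),\quad(P_1,\rho^2),\quad(P_2,\rho^2),\quad(P_2,\rho+\rho^3),\quad(P_3,\rho+\rho^3),
$$

where

$$
P_1=1-\rho,\qquad P_2=1-\rho+\rho^2,\qquad P_3=1-2\rho+\rho^2-\rho^3 .
$$

By Step 2, each $E_j=|P_j|^2-1$ is nonnegative. Also $\rho+\rho^3\ne0$, because $UKU^{-1}K^{-1}U$ is not a power of $K$ and so does not fix $\infty$.

Put $N=|\rho|^2=\mu^4\ge1$ and $X=2\operatorname{Re}\rho\ge0$. Expanding gives

$$
\begin{aligned}
E_1&=N-X,\\
E_2&=(1-X)(N-X)-N(2-N),\\
E_3+XE_2&=X(NX-2)+N(N-1)(N-2).
\end{aligned}
$$

Suppose $N<2$. The first two lines force $X<1$, so $NX<2$. Both terms on the right of the third line are then nonpositive, so both vanish. Hence $X=0$ and $N=1$, that is, $\rho=\pm i$. This contradicts $\rho+\rho^3\ne0$. ∎

## 6. Proof of the Theorem

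By (1) and Lemma 5, $\operatorname{area}(\partial C)=2\mu^2w<8s$. By (1) and Lemmas 4 and 6,

$$
\operatorname{area}(\partial C)=2\mu^2w\ge\frac{\pi\mu^4}{32}\,s\ge\frac{\pi}{16}\,s,
\qquad
\ell(\gamma)\ge\mu w\ge\frac{\pi\mu^3}{64}\,s\ge\frac{2^{3/4}\pi}{64}\,s .\qquad∎
$$
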